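\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{example}[theorem]{EXAMPLE}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{questions}[theorem]{QUESTIONS}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Rees{{\mathcal R}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\EE{{\mathcal E}}
\def\UU{{\mathcal U}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

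\noindent{\large ALMOST ALL SCHUBERT DETERMINANTAL IDEALS HAVE\\
NON-NOETHERIAN SYMBOLIC REES ALGEBRAS\par}
\vspace{3\baselineskip}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}

Throughout, $K$ is a field of arbitrary characteristic. A permutation $w\in S_n$
defines an ideal $I_w$ in the ring $K[X]$ of polynomial functions on $n\times n$
matrices: one requires every upper left submatrix of $X$ to have at most the
rank of the corresponding submatrix of $w$. These \emph{Schubert determinantal
ideals} were introduced by Fulton \cite{Fu}, who showed that they are prime and
Cohen--Macaulay. Up to additional variables they include the ideals $I_t$ of
$t$-minors, the ideals cogenerated by a minor and the one-sided ladder ideals.
They also give local equations for all Schubert varieties in the flag manifold.

The symbolic powers of $I_t$ are completely understood. By De Concini, Eisenbud
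and Procesi \cite{DEP} (see also \cite[Section 10]{BV}), $I_t^{(k)}$ is spanned
by the products of minors whose shape $(s_1,s_2,\dots)$ satisfies
$\gamma_t=\sum_i\max(s_i-t+1,0)\ge k$. Bruns and Conca \cite{BC1} computed the
initial ideals of these powers by the Knuth--Robinson--Schensted correspondence.
In \cite{BC2} they proved $\ini(I_t^{(k)})=\ini(I_t)^{(k)}$, and asked whether
this equation and the description by a $\gamma$-function carry over to the
cogenerated ideals, whose Gr\"obner bases had been found by Herzog and Trung
\cite{HT}.

Since then Knutson and Miller \cite{KM} have given Gr\"obner bases with
squarefree initial terms for all $I_w$. Symbolic powers of determinantal ideals
have been studied by Sullivant \cite{Su} via secant ideals, and by De Stefani,
Monta\~no and N\'u\~nez-Betancourt \cite{DMN} via Frobenius splittings. In joint
work with Seccia and Varbaro \cite{DMNSV}, the latter authors treat ladder
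ideals. One would like to have such a theory for all $I_w$. The least it should
deliver is that the symbolic Rees algebra $\bigoplus_{k\ge0}I_w^{(k)}T^k$ is
Noetherian.

We show that this is false, and that it is false for almost all permutations.
Over every field the symbolic Rees algebra of $I_w$ is not Noetherian if $w$ is
$$
w^*=(1,7,4,9,8,11,10,13,2,3,12,5,6)\in S_{13},
$$
and the proportion of $w\in S_n$ for which it is Noetherian tends to $0$
exponentially (Theorem \ref{main}). To our knowledge no Schubert determinantal
ideal with a non-Noetherian symbolic Rees algebra was known. Behind $w^*$ there
is a very simple ideal. Cut a generic $8\times6$ matrix into four blocks of two
rows, and also into two blocks of three columns. The $2$-minors of these six
blocks generate a prime ideal, and its symbolic Rees algebra is not Noetherian.

Non-Noetherian symbolic Rees algebras go back to Rees \cite{Re} and Nagata
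\cite{Na}. Prime ideals of polynomial rings with this property were found by
Roberts \cite{Ro}, toric ones in characteristic $0$ by Goto, Nishida and
Watanabe \cite{GNW}, and examples over every field by Sannai and Tanaka
\cite{ST}. Our final obstruction is the classical one of \cite{Re}, a
non-torsion line bundle on a cubic curve. It lives on the generic fibre of an
elliptic fibration, as in Totaro's work \cite{To}. The fibred variety, a blow-up
of $\PP^2\times\PP^2$ in six points, occurs in Mukai's counterexamples to
Hilbert's fourteenth problem \cite{Mu}. What is new is the passage from Schubert
determinantal ideals to this geometry.

Section \ref{SectSch} collects the facts on symbolic powers that we need and
shows that finite generation is inherited by consecutive patterns. Section
\ref{SectBl} introduces \emph{block ideals} and identifies them with
localizations of ideals $I_w$.

The central step is taken in Section \ref{SectGen}. After passing to invariants
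and inverting some elements, the symbolic Rees algebra of a block ideal turns
into that of a generic linear section of another determinantal variety. In this
way one obtains, for example, the symbolic powers of ten generic points in the
plane, the subject of Nagata's conjecture. In Section \ref{SectCub} we choose
the blocks so that generic determinantal cubic curves and quartic surfaces
appear.

Section \ref{SectNon} contains the main theorems. There we also determine, for a
family of shapes, what takes the place of the functions $\gamma_t$. For a block
ideal of a $10\times8$ matrix the answer has the irrational slope
$(5-\sqrt5)/10$. In Section \ref{SectFr} we prove that almost all $I_w$ fail to
be symbolic $F$-split in the sense of \cite{DMN}, in every positive
characteristic.

\section{SCHUBERT DETERMINANTAL IDEALS}\label{SectSch}

Let $R$ be a regular domain of finite type over a field and $P$ a prime ideal.
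For $f\ne0$ we set
$$
\ord_P(f)=\max\{k: f\in P^kR_P\}.
$$
This function extends to a valuation of the field of fractions, and
$P^{(k)}=\{f\in R:\ord_P(f)\ge k\}$. In particular $P^{(k)}=R$ for $k\le0$. It
is convenient to work with the extended algebra
$$
\Rees(P)=\bigoplus_{k\in\ZZ}P^{(k)}T^k\subset R[T,T^{-1}].
$$
The symbolic Rees algebra is its non-negative part, and it is Noetherian if and
only if $\Rees(P)$ is finitely generated. This property is preserved by
localization of $R$.

\begin{lemma}\label{smooth}
Let $R\subset R'$ be a smooth extension of regular domains of finite type over
$K$, let $P'$ be a prime ideal of $R'$, and $P=P'\cap R$.
\begin{itemize}
\item[(a)] One has $\ord_{P'}(f)=\ord_P(f)$ for all $f\in R$.
\item[(b)] Suppose that $R'$ is $\ZZ^s$-graded with $R'_0=R$ and that $P'$ is
homogeneous. If $\Rees(P')$ is finitely generated, then so is $\Rees(P)$.
\end{itemize}
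\end{lemma}

\begin{proof}
The map $R_P\to R'_{P'}$ is flat with regular closed fibre. Hence a regular
system of parameters of $R_P$ is part of one of $R'_{P'}$, and (a) follows. By
(a), $\Rees(P)$ is the degree $0$ component of $\Rees(P')$ for the
$\ZZ^s$-grading. This implies (b).
\end{proof}

The ideals $I_w$, and the block ideals of the next section, stay prime under
extensions of $K$. Therefore their symbolic powers commute with such extensions,
and \emph{we assume in all proofs that $K$ is algebraically closed}.

We identify an injective map $w:\{1,\dots,m\}\to\{1,\dots,n\}$ with the $m\times
n$ matrix that has entry $1$ at the places $(i,w(i))$ and $0$ elsewhere. Let
$G^-$ and $G^+$ be the groups of invertible lower and upper triangular matrices
of the appropriate sizes, and let $V_w$ be the closure of $G^-wG^+$. Write
$X[i,j]$ for the upper left $i\times j$ submatrix of $X$. By \cite{Fu} the prime
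ideal $I_w$ of $V_w$ is generated by the minors of size $1+\rank w[i,j]$ of
$X[i,j]$, taken for all $i,j$. For a permutation $w$ the height of $I_w$ is the
number of inversions. By the Bruhat decomposition, an irreducible closed set of
square matrices that is stable under $G^-\times G^+$ and contains an invertible
matrix equals $V_w$ for a permutation $w$.

A permutation $v$ is a \emph{consecutive pattern} of $w$ if some segment
$w(i),w(i+1),\dots,w(j)$ is ordered in the same way as $v$.

\begin{proposition}\label{pattern}
Let $v$ be a consecutive pattern of $w$. If $\Rees(I_w)$ is finitely generated,
then so is $\Rees(I_v)$.
\end{proposition}

\begin{proof}
One passes from $w$ to $v$ by a sequence of the following steps $w\mapsto w'$:
(i) deletion of the last row, (ii) deletion of a zero column, (iii) deletion of
the first row together with column $w(1)$.

The set $wG^+$ consists of the matrices whose $i$-th row has its first non-zero
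entry in column $w(i)$, for all $i$. So in the cases (i) and (ii) the deletion
maps $G^-wG^+$ onto $G^-w'G^+$. Thus $I_{w'}$ is the contraction of $I_w$ to the
remaining variables. Since $I_w$ is homogeneous in each row and each column,
Lemma \ref{smooth}(b) applies.

In case (iii) let $j=w(1)$, invert $X_{1j}$, and replace the variables $X_{kl}$,
$k>1$, $l\ne j$, by $Y_{kl}=X_{kl}-X_{kj}X_{1l}/X_{1j}$. Clearing the first row
and the $j$-th column, one sees that a matrix with $X_{1j}\neq0$ lies in
$G^-wG^+$ if and only if $X_{1l}=0$ for $l<j$ and $Y\in G^-w'G^+$. Hence the
localization of $I_w$ is generated by $I_{w'}\subset K[Y]$ and
$X_{11},\dots,X_{1,j-1}$, and Lemma \ref{smooth}(b) applies again.
\end{proof}

\section{BLOCK IDEALS}\label{SectBl}

Let $d\ge2$, $m\ge d$ and $n=qd$. From now on $X$ is a generic $m\times n$
matrix and $R=K[X]$. We cut $X$ into \emph{column blocks} $X_1,\dots,X_q$ of $d$
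columns each. We also cut it into \emph{row blocks} of $m_1,\dots,m_s$ rows, and
choose integers $r_1,\dots,r_s\ge1$.

\begin{definition}
The \emph{block ideal} $I\subset R$ of these data is generated by the $2$-minors
of the column blocks and, for $i=1,\dots,s$, by the $(r_i+1)$-minors of the
$i$-th row block.
\end{definition}

Let $y_j$ be the first column of $X_j$ and $Y=(y_1|\cdots|y_q)$. Denote by
$Q\subset K[Y]$ the ideal generated by the $(r_i+1)$-minors of the $i$-th row
block of $Y$, $i=1,\dots,s$. It is a sum of determinantal ideals in disjoint
sets of variables. So it is prime, and it contains no variable.

\begin{proposition}\label{block}
\begin{itemize}
\item[(a)] The ideal $I$ is prime of height $q(m-1)(d-1)+\height Q$.
\item[(b)] There is a permutation $w\in S_{m+n}$ with the following property.
After the inversion of one polynomial, the ambient ring of $I_w$ becomes a
polynomial ring over $R$ with some variables inverted, and in this ring $I_w$
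and $I$ generate the same ideal.
\item[(c)] If $\Rees(I_w)$ is finitely generated for this $w$, then so is
$\Rees(I)$.
\end{itemize}
\end{proposition}

\begin{proof}
A column block of rank $\le1$ can be written $v_j\lambda_j$ with a column $v_j$
and a non-zero row $\lambda_j$. The row blocks of
$(v_1\lambda_1|\cdots|v_q\lambda_q)$ have the same ranks as those of
$(v_1|\cdots|v_q)$. Therefore $V(I)$ is the image of $V(Q)\times(K^d)^q$. It is
irreducible of dimension $\dim V(Q)+q(d-1)$.

Let $Z$ be a generic square matrix of size $m+n$, and set $\mu_i=m_1+\dots+m_i$.
Consider the closed subscheme $V$ defined by the minors that express the
conditions
\begin{equation}\label{ranks}
\begin{aligned}
\rank Z[\mu_i,\ n+\mu_{i-1}]&\le \mu_{i-1}+r_i, && i=1,\dots,s,\\
\rank Z[m+(j-1)d,\ jd]&\le (j-1)d+1, && j=1,\dots,q.
\end{aligned}
\end{equation}
Write
$$
Z=\begin{pmatrix}Z_{11}&Z_{12}\\Z_{21}&Z_{22}\end{pmatrix},\qquad
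\Gamma(X)=\begin{pmatrix}X&1_m\\1_n&0\end{pmatrix},
$$
where $Z_{11}$ has size $m\times n$. For $Z=\Gamma(X)$ the minors in
\eqref{ranks} generate exactly $I$.

Let $\Omega$ be the open set where all leading principal minors of $Z_{12}$ and
$Z_{21}$ are non-zero. On $\Omega$ there are unique factorizations
$$
Z_{12}=L_1U_1,\qquad Z_{21}=L_2U_2,\qquad Z_{11}=L_1XU_2
$$
with $L_1,L_2\in G^-$ unipotent and $U_1,U_2\in G^+$. The free entries of
$X,L_1,L_2,U_1,U_2,Z_{22}$ are coordinates on $\Omega$, the diagonal entries of
$U_1$ and $U_2$ being inverted. The conditions \eqref{ranks} involve only the
matrices
$$
(Z_{11}\,|\,Z_{12})=L_1\,(X\,|\,1_m)\begin{pmatrix}U_2&0\\0&U_1\end{pmatrix},
\qquad
\begin{pmatrix}Z_{11}\\Z_{21}\end{pmatrix}=
\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix}\begin{pmatrix}X\\1_n\end{pmatrix}U_2,
$$
and the triangular factors do not change the ideals of minors of upper left
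submatrices. So the ideal of $V\cap\Omega$ is generated by $I$.

Each condition in \eqref{ranks} defines the preimage in $\GL_{m+n}$ of a
Schubert variety, and scheme-theoretic intersections of Schubert varieties are
reduced \cite{Ra}. The map $\Omega\cap\GL_{m+n}\to\Spec R$ is smooth, and it is
surjective since $\Gamma(X)$ is invertible. It follows that $I$ is radical,
which proves (a).

The closure of $V\cap\Omega$ is an irreducible component of $V$, and thus stable
under $G^-\times G^+$. It contains $\Gamma(0)$, so it equals $V_w$ for a
permutation $w$. This proves (b), and (c) follows from Lemma \ref{smooth}(b).
\end{proof}

\begin{example}\label{Bd}
Take two column blocks and $d+1$ row blocks with $m_i=2$ and $r_i=1$. We denote
this block ideal by $B_d$. It is generated by $2$-minors of a $(2d+2)\times2d$
matrix. Here $Q$ is a complete intersection, generated by $d+1$ determinants
$f_1,\dots,f_{d+1}$ of size $2$.

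The ideal $B_3$ has height $2\cdot7\cdot2+4=32$. Let us check that its
permutation is
$$
w=(1,7,4,9,8,11,10,13,2,3,12,5,6,14).
$$
The conditions \eqref{ranks} bound the ranks at the places
$$
(2,6),\quad(4,8),\quad(6,10),\quad(8,12),\quad(8,3),\quad(11,6)
$$
by $1,3,5,7,1,4$. They are satisfied by $w$, so $V_w\subset V$. Moreover $w$ has
$32$ inversions. Finally $w(i)\le i+6$ for all $i$, whence no leading principal
minor of $Z_{12}$ vanishes identically on $wG^+$. Similarly $w^{-1}(j)\le j+8$
for all $j$, whence no leading principal minor of $Z_{21}$ vanishes identically
on $G^-w$. Thus $V_w$ meets $\Omega$, and for reasons of dimension it is the
closure of $V\cap\Omega$.
\end{example}

\section{GENERIC LINEAR SECTIONS}\label{SectGen}

We keep the notation of Section \ref{SectBl} and use two systems of coordinates.
The first one computes $\ord_I$. Invert the entries in the first row of $Y$ and
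write
$$
X_j=(y_j\,|\,y_j\lambda_j+N_j),
$$
where $\lambda_j$ is a row of length $d-1$ and $N_j$ is an $m\times(d-1)$ matrix
with zero first row. The localization of $R$ is a polynomial ring over that of
$K[Y]$ in the entries of the $\lambda_j$ and the free entries of the $N_j$. In
it, $I$ is generated by $Q$ and the entries of the $N_j$. Therefore, if
$f=\sum_iF_i(Y,\lambda,N)$ with $F_i$ homogeneous of degree $i$ in $N$, then
\begin{equation}\label{order}
\ord_I(f)=\min_i\bigl(i+\ord_{QR}(F_i)\bigr).
\end{equation}

For the second system let $M_j$ be the top $d\times d$ submatrix of $X_j$, set
$\delta_j=\det M_j$, and let $R_\delta$ arise from $R$ by inverting all
$\delta_j$. Over $R_\delta$ we can write
$$
X_j=\begin{pmatrix}1_d\\S_j\end{pmatrix}M_j,
$$
and $R_\delta=K[S,M]_\delta$. Let $x_j$ be the first column of $M_j$. We set
$$
A=K[S_1,\dots,S_q,x_1,\dots,x_q],\qquad P=QR_\delta\cap A.
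$$
The column $y_j$ consists of $x_j$ and $S_jx_j$, so $K[Y]\subset A$. The map
$\Spec R_\delta\to\Spec A$ is smooth, and its image is
$$
U=\{x_1\ne0,\dots,x_q\neq0\}.
$$
Since $PR_\delta=QR_\delta$, faithful flatness shows that $P$ and $QA$ agree on
$U$. Thus $P$ describes the section of $V(Q)$ in which each $y_j$ is confined to
a generic $d$-dimensional subspace of $K^m$, with coordinates $x_j$.

\begin{theorem}\label{section}
\begin{itemize}
\item[(a)] For $g\in A$ and $u_1,\dots,u_q\in\ZZ$ one has
$$
\ord_I(g\,\delta_1^{u_1}\cdots\delta_q^{u_q})=\ord_P(g)+(d-1)(u_1+\dots+u_q).
$$
\item[(b)] If $\Rees(I)$ is finitely generated, then so is $\Rees(P)$.
\end{itemize}
\end{theorem}

\begin{proof}
The group $G=(\SL_d)^q$ acts on $R$ by $X_j\mapsto X_jh_j$ and preserves $I$.
Let $H\subset G$ be the subgroup that fixes all the columns $y_j$. It fixes the
$S_j$ as well. The map $M_j\mapsto(x_j,\delta_j)$ identifies the quotient of
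$\GL_d$ by the $j$-th factor of $H$ with $(K^d\setminus0)\times K^*$. As
$d\ge2$, we obtain
\begin{equation}\label{inv}
(R_\delta)^H=A[\delta_1^{\pm1},\dots,\delta_q^{\pm1}].
\end{equation}

(a) Since $\ord_I$ is a valuation, we may assume that the $u_j$ are so large
that $f=g\,\delta_1^{u_1}\cdots\delta_q^{u_q}$ lies in $R$. The group $H$
contains the operations that add multiples of $y_j$ to the other columns of
$X_j$. So $f$ does not depend on $\lambda$. If all the columns outside $Y$ are
multiplied by a scalar, then $S_j$ and $x_j$ remain unchanged. Hence $f$ is
homogeneous of degree $(d-1)\sum u_j$ in $N$, and \eqref{order} yields
$$
\ord_I(f)=(d-1)\sum u_j+\ord_{QR}(f).
$$
Now $\delta_j\notin QR$, and $\ord_{QR}(g)=\ord_P(g)$ by Lemma \ref{smooth}(a).

(b) The transfer principle \cite[Theorem 9.1]{Gr} gives an isomorphism
$$
\Rees(I)^H\cong\bigl(\Rees(I)\otimes K[G/H]\bigr)^G.
$$
Here $G/H=(K^d\setminus0)^q$, so that $K[G/H]$ is a polynomial ring. The
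invariants of a reductive group in a finitely generated algebra are finitely
generated in every characteristic (Hilbert, Nagata, Haboush; see \cite{Ha}).
Therefore $\Rees(I)^H$ is finitely generated.

By (a) the element $\theta_j=\delta_jT^{d-1}$ belongs to $\Rees(I)^H$, and
$\ord_I(\delta_j)$ is exactly $d-1$. Hence the inversion of the $\theta_j$
produces the algebra spanned by all $fT^k$ with $f\in(R_\delta)^H$ and
$\ord_I(f)\ge k$. By \eqref{inv} such an $f$ is a sum of terms
$g\,\delta_1^{u_1}\cdots\delta_q^{u_q}$ with $g\in A$. These terms are the
homogeneous components of $f$ for the degrees in the last columns of
$X_1,\dots,X_q$. So $\ord_I(f)$ is the minimum of their orders, and (a) gives
$$
\Rees(I)^H[\theta_1^{-1},\dots,\theta_q^{-1}]
=\Rees(P)[\theta_1^{\pm1},\dots,\theta_q^{\pm1}].
$$
The right hand side is a ring of Laurent polynomials over $\Rees(P)$. It follows
that $\Rees(P)$ is finitely generated.
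\end{proof}

Note that $\Rees(Q)$ itself is finitely generated. The difficulties come from
the loci $x_j=0$, where the linear section is not transversal. The following
corollary indicates how much is encoded in the ideals $I_w$.

\begin{corollary}\label{linear}
Let $1\le r<\min(\mu,q)$ and $d>(\mu-r)(q-r)$. Let $L$ be the $\mu\times q$
matrix of linear forms in $d$ variables with indeterminate coefficients,
considered over the field generated by these coefficients. Then there exists
$w\in S_{\mu+(q+1)d}$ such that $\Rees(I_{r+1}(L))$ arises from $\Rees(I_w)$ by
localizations and passages to rings of invariants. If $\Rees(I_w)$ is finitely
generated, then so is $\Rees(I_{r+1}(L))$.
\end{corollary}

\begin{proof}
Take two row blocks with $(m_1,r_1)=(d,1)$ and $(m_2,r_2)=(\mu,r)$, and choose
$w$ by Proposition \ref{block}. On $U$ the ideal $P$ says that the $x_j$ are
proportional and that $(S_1x_1|\cdots|S_qx_q)$ has rank $\le r$. So $P_1=P\cap
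K[S,x_1]$ is the prime ideal of the locus where $x_1\ne0$ and
$L=(S_1x_1|\cdots|S_qx_1)$ has rank $\le r$. The map $(S,x_1)\mapsto L$ is
smooth for $x_1\neq0$. Hence $P_1$ and $I_{r+1}(L)$ agree there. In $K(S)[x_1]$
the ideal $I_{r+1}(L)$ has the generic height $(\mu-r)(q-r)<d$, so it is
unmixed, and it equals the extension of $P_1$. Now use Proposition \ref{block},
Theorem \ref{section} with its proof, and Lemma \ref{smooth}(b). (A component of
degree $0$ is the ring of invariants of a torus.)
\end{proof}

\begin{remark}
For $\mu=q+1$, $r=q-1$ and $d=3$ the ideal $I_q(L)$ defines $\binom{q+1}2$
generic points of $\PP^2$, by the Hilbert--Burch theorem. Thus Nagata's
conjecture \cite{Na} for ten points is a statement on the symbolic powers of one
ideal $I_w$ with $w\in S_{20}$. For $q=8$ one obtains $36=6^2$ points, a case
settled in \cite{Na}, and this already yields a non-Noetherian example in
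$S_{36}$. The examples below are much smaller and do not depend on Nagata's
theorem.
\end{remark}

\section{CUBIC CURVES AND QUARTIC SURFACES}\label{SectCub}

Let $d=3$ or $d=4$. Consider the subscheme $C\subset\PP^{d-1}\times\PP^{d-1}$
defined by $d$ bilinear forms with indeterminate coefficients, over an
algebraically closed field containing these coefficients. We set
$$
\Lambda_d=\{(a,b)\in\ZZ^2: H^0(C,\OO(a,b))\ne0\}.
$$
The isomorphisms used in the next proof are classical. For quartic surfaces they
are due to Cayley; see \cite{FGGL}.

\begin{lemma}\label{monoid}
One has
\begin{align*}
\Lambda_3&=\{(0,0)\}\cup\{(a,b):a+b>0\},\\
\Lambda_4&=\{(0,0)\}\cup\{(a,b):a+b>0,\ a^2+3ab+b^2>0\}.
\end{align*}
In particular, neither monoid is finitely generated.
\end{lemma}

\begin{proof}
The equations of $C$ amount to a generic trilinear form $\tau(x_1,x_2,x_3)$.
Fixing $x_i$ we obtain a $d\times d$ matrix $\tau(x_i)$. Let
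$D_i\subset\PP^{d-1}$ be the hypersurface $\det\tau(x_i)=0$. The matrices of
rank $\le d-2$ have codimension $4>d-1$. So $\tau(x_i)$ has rank exactly $d-1$
on $D_i$, and $D_i$ is smooth by Bertini's theorem. Let $C_{ij}$ be the scheme
of pairs $(x_i,x_j)$ at which $\tau$ vanishes as a linear form in the third
argument. Then $C=C_{12}$, and $C_{ij}$ projects isomorphically onto both $D_i$
and $D_j$.

We run through the cycle of isomorphisms
$$
D_1\cong C_{12}\cong D_2\cong C_{23}\cong D_3\cong C_{31}\cong D_1
$$
repeatedly in both directions. This yields embeddings
$\varepsilon_\nu:C\to\PP^{d-1}$ for all $\nu\in\ZZ$, of which $\varepsilon_1$
and $\varepsilon_2$ are the two projections. At each point of $C$ the two
kernels of the matrix $\tau(\varepsilon_\nu)$ are $\varepsilon_{\nu-1}$ and
$\varepsilon_{\nu+1}$. With $\LL_\nu=\varepsilon_\nu^*\OO(1)$ we therefore have
exact sequences
$$
0\to\LL_\nu^{-1}\otimes\LL_{\nu+1}^{-1}\to(\LL_\nu^{-1})^{\oplus d}
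\to\OO_C^{\oplus d}\to\LL_{\nu-1}\to0.
$$
Taking determinants we find
$\LL_{\nu-1}\otimes\LL_{\nu+1}\cong\LL_\nu^{\otimes(d-1)}$. Define
$h_\nu\in\ZZ^2$ by
$$
h_1=(1,0),\qquad h_2=(0,1),\qquad h_{\nu-1}+h_{\nu+1}=(d-1)h_\nu.
$$
Then $\OO(h_\nu)\cong\LL_\nu$ is very ample, and $h_\nu\in\Lambda_d$ for all
$\nu$.

Let $d=3$. The vectors $h_\nu=(2-\nu,\nu-1)$ are all the lattice points with
$a+b=1$, and $\OO(a,b)$ has degree $3(a+b)$. So it remains to show that
$\OO(a,-a)$ has no non-zero section for $a\ne0$. By semicontinuity it is enough
to find one trilinear form, over some extension of $K$, for which $C_{12}$ is a
smooth curve with this property. Over a sufficiently large field choose a smooth
plane cubic $D$ and a non-torsion line bundle $\eta$ of degree $0$ on $D$. Since
$H^0(D,\eta)=0$, the sheaf $\eta(1)$ is the cokernel of a $3\times3$ matrix of
linear forms whose determinant defines $D$ \cite[Proposition 3.1]{Be}. For the
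corresponding trilinear form we have $C_{12}\cong D$ and
$\LL_0=\eta\otimes\LL_1$. The exact sequence for $\nu=1$ gives
$\OO(1,-1)\cong\eta$, as required.

Let $d=4$, and denote the open real cone $\{a+b>0,\ a^2+3ab+b^2>0\}$ by $\Pi$.
Any two consecutive $h_\nu$ form a basis of $\ZZ^2$. For $\nu\to\pm\infty$ the
rays through $h_\nu$ tend to the two boundary rays of $\Pi$. So every lattice
point of $\Pi$ is a non-negative integral combination of two consecutive
$h_\nu$, and lies in $\Lambda_4$. For the converse note that
$\LL_1^2=\LL_2^2=4$ and $\LL_1\cdot\LL_2=6$ on the surface $C$. The intersection
form on $\ZZ^2$ is thus $4(a^2+3ab+b^2)$, and the closure of $\Pi$ is self-dual
for it. An element of $\Lambda_4$ has non-negative intersection with all
$h_\nu$, so it lies in this closure. The boundary rays are irrational and
contain no lattice point except $0$.

For the last assertion observe that the real cones spanned by $\Lambda_3$ and
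$\Lambda_4$ are not closed.
\end{proof}

Now let $I=B_d$, and let $P\subset A=K[S_1,S_2,x_1,x_2]$ be the prime ideal of
Section \ref{SectGen}. The generators $f_1,\dots,f_{d+1}$ of $Q$ are bilinear
forms in $x_1,x_2$ with coefficients in $K[S]$. We grade $\Rees(P)$ by $\ZZ^2$,
setting
$$
\deg S=(0,0),\quad\deg x_1=(1,0),\quad\deg x_2=(0,1),\quad\deg T=(-1,-1).
$$
The elements $c_i=f_iT$ of $\Rees(P)$ have degree $(0,0)$.

\begin{proposition}\label{fibre}
The entries of $S_1,S_2$ and the $c_i$ are algebraically independent. For a
suitable extension field $F$ of $K(S,c)$ there is an isomorphism of
$\ZZ^2$-graded algebras
$$
\Rees(P)\otimes_{K[S,c]}F\cong\bigoplus_{(a,b)\in\ZZ^2}H^0(C,\OO(a,b)).
$$
Consequently $\Rees(P)$ is non-zero exactly in the degrees $(a,b)\in\Lambda_d$.
\end{proposition}

\begin{proof}
The complement of $U$ in $\Spec A$ has codimension $d\ge2$ and does not contain
$P$. Therefore $P^{(k)}$ is the module of its own sections over $U$. On $U$ the
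ideal $P$ is the complete intersection of the $f_i$. So there its symbolic and
ordinary powers agree, and its extended Rees algebra has the presentation
$\OO_U[t,c]/(f_i-tc_i)$ with $t=T^{-1}$. It follows that $\Rees(P)$ is the ring
of regular functions on the scheme
$$
\UU=\{(S,x_1,x_2,t,c): x_1\ne0,\ x_2\neq0,\ f_i=tc_i\text{ for all }i\}.
$$
Project $\UU$ to the affine space with coordinates $(S,c)$. On the generic fibre
we can eliminate $t=f_{d+1}/c_{d+1}$, and what remains is
\begin{equation}\label{net}
x_1\ne0,\qquad x_2\ne0,\qquad c_{d+1}f_i-c_if_{d+1}=0,\quad i=1,\dots,d.
\end{equation}
Let $C'\subset\PP^{d-1}\times\PP^{d-1}$ be defined by the $d$ bilinear forms in
\eqref{net}. The ring of regular functions on the generic fibre is
$\bigoplus H^0(C',\OO(a,b))$. Since global sections commute with flat base
change, it suffices to show that these $d$ forms span a generic subspace of the
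space of bilinear forms, after generic linear substitutions in $x_1$ and $x_2$.

After such substitutions we have $y_j=\sigma_jx_j$ with generic $(2d+2)\times d$
matrices $\sigma_1,\sigma_2$. Then $f_1,\dots,f_{d+1}$ are independent generic
bilinear forms of rank $2$. The forms of rank $\le2$ make up an irreducible
non-degenerate subvariety of $\PP^{d^2-1}$ of codimension $(d-2)^2\le d$. A
general hyperplane section of an irreducible non-degenerate variety of positive
dimension spans the hyperplane, and it is irreducible if it has positive
dimension. Therefore a general $\PP^d$ is spanned by forms of rank $\le2$. So
the $f_i$ span a generic space of dimension $d+1$, and \eqref{net} selects a
generic hyperplane in it. This proves the isomorphism.

In particular the generic fibre is not empty. Hence the polynomial ring $K[S,c]$
embeds into the domain $\Rees(P)$, and no graded component is killed by the
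passage to $F$.
\end{proof}

\section{FAILURE OF FINITE GENERATION}\label{SectNon}

\begin{theorem}\label{blocks}
Over every field the symbolic Rees algebras of $B_3$ and $B_4$ are not
Noetherian.
\end{theorem}

\begin{proof}
Otherwise $\Rees(P)$ is finitely generated by Theorem \ref{section}. The degrees
in which a finitely generated graded domain is non-zero form a finitely
generated monoid. This contradicts Proposition \ref{fibre} and Lemma
\ref{monoid}.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be an arbitrary field.
\begin{itemize}
\item[(a)] If $w^*=(1,7,4,9,8,11,10,13,2,3,12,5,6)$ is a consecutive pattern of
$w$, then the symbolic Rees algebra of $I_w$ is not Noetherian.
\item[(b)] The proportion of $w\in S_n$ for which the symbolic Rees algebra of
$I_w$ is Noetherian is at most $(1-1/13!)^{\lfloor n/13\rfloor}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{block} and Theorem \ref{blocks}, finite generation fails for
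the permutation in Example \ref{Bd}. Its ideal is the extension of $I_{w^*}$ to
a polynomial ring with more variables: it contains this extension, and both are
prime of height $32$. So finite generation fails for $w^*$, and (a) follows from
Proposition \ref{pattern}. For (b) note that the orderings of $\lfloor
n/13\rfloor$ disjoint segments of length $13$ in a random permutation are
independent and uniformly distributed.
\end{proof}

Thus the statements proposed in \cite[Questions 8.3(c),(d)]{BC2} have no
extension to these ideals, however one chooses the generators or the term order.

\begin{corollary}
Let $w$ be as in Theorem \emph{\ref{main}(a)}.
\begin{itemize}
\item[(a)] There is no finite set of polynomials $g_i$ with weights
$\gamma(g_i)\in\mathbb N$ such that each $I_w^{(k)}$ is generated by the
products of the $g_i$ of total weight $\ge k$. In particular the minors are not
such a set.
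\item[(b)] For every term order the algebra
$\bigoplus_{k\ge0}\ini(I_w^{(k)})T^k$ is not finitely generated, and
$\ini(I_w^{(k)})\ne\ini(I_w)^{(k)}$ for some $k$.
\end{itemize}
\end{corollary}

\begin{proof}
A set as in (a) would yield the finite system of generators $g_iT^l$,
$l\le\gamma(g_i)$, over $K[X]$. Generators of the algebra in (b) lift to
generators of the symbolic Rees algebra. Finally, the symbolic Rees algebra of a
monomial ideal is finitely generated \cite{HHT}.
\end{proof}

One could still hope that the shapes occurring in the symbolic powers are
governed by finitely many linear inequalities with rational coefficients, as
they are for $I_t$. This fails as well. For $I=B_d$ let $W(a,b,u)$ be the span
of the products of $u$ maximal minors of $X_1$, $u$ maximal minors of $X_2$, $a$
entries of $y_1$ and $b$ entries of $y_2$. These products have shape $(d^u,1^a)$
in $X_1$ and shape $(d^u,1^b)$ in $X_2$. Set
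$$
\gamma(a,b,u)=\max\{k: W(a,b,u)\cap B_d^{(k)}\ne0\}.
$$
The classical function $\gamma_2$ has the value $2(d-1)u$ on these products.

\begin{theorem}\label{shapes}
For every integer $e\ge1$ one has
$$
\max_{k,u\ge0}\ \bigl(\gamma(k+e,k,u)-2(d-1)u-k\bigr)=
\begin{cases}
\lceil e/2\rceil-1&\text{if }d=3,\\[1mm]
\Bigl\lfloor\dfrac{5-\sqrt5}{10}\,e\Bigr\rfloor&\text{if }d=4.
\end{cases}
$$
\end{theorem}

\begin{proof}
A maximal minor of $X_j$ is the product of $\delta_j$ and an element of
$K[S_j]$. So $W(a,b,u)\subset(\delta_1\delta_2)^uA_{(a,b)}$. Conversely, by
Cramer's rule the entries of $\delta_jS_j$ are maximal minors of $X_j$ up to
sign. So for $g\in A_{(a,b)}$ one has $(\delta_1\delta_2)^ug\in W(a,b,u)$ if $u$
is large.

By Theorem \ref{section}(a) the left hand side is therefore $\ge l$ if and only
if for some $k$ there is a non-zero $g\in A_{(k+e,k)}$ with $\ord_P(g)\ge k+l$.
The element $gT^{k+l}$ has degree $(e-l,-l)$, and the elements of this form span
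the component of $\Rees(P)$ of that degree. By Proposition \ref{fibre} the
condition is $(e-l,-l)\in\Lambda_d$. For $d=3$ it reads $e>2l$. For $d=4$ it
reads $e>2l$ and $e^2-5el+5l^2>0$, that is, $l<(5-\sqrt5)e/10$.
\end{proof}

The irrational cone of a K3 surface was used in a similar spirit by Cutkosky
\cite{Cu} for the asymptotic regularity of ideals of space curves.

\section{FROBENIUS SPLITTINGS}\label{SectFr}

The cubic curve also bounds the order of an arbitrary polynomial. In this
section $I=B_3$, and $J=I_2(X_1)+I_2(X_2)$. The ideal $J$ is prime of height
$28$.

\begin{proposition}\label{ineq}
In every characteristic, a non-zero homogeneous $f\in R$ satisfies
$$
4\ord_I(f)\le2\deg f+\ord_J(f).
$$
\end{proposition}

\begin{proof}
Let $\nu=\ord_J(f)$. In the first coordinates of Section \ref{SectGen} the ideal
$J$ is generated by the entries of $N$. So $f=\sum_{i\ge\nu}F_i(Y,\lambda,N)$
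with $F_\nu\ne0$. A translation of $\lambda$ is a column operation that
preserves $I$ and $J$. Hence we may assume that $f_0=F_\nu(Y,0,N)\ne0$. Then
$f_0$ is the part of $f$ of lowest degree in the columns outside $Y$, and so it
lies in $R$. It is invariant under the addition of multiples of $y_j$ to the
other columns of $X_j$. Setting $k=\ord_I(f)-\nu$, we have $\ord_{QR}(f_0)\ge k$
by \eqref{order}.

Choose a non-zero component $g$ of $f_0$ that has degree $a_j$ in $y_j$ and
degree $\nu_j$ in the other two columns of $X_j$, for $j=1,2$. It has the same
invariance property and order $\ge k$ along $QR$. Moreover $\nu_1+\nu_2=\nu$ and
$a_1+a_2=\deg f-\nu$.

In the second coordinates $g$ is a polynomial in the last two columns of $M_1$
and $M_2$, with coefficients in $P^{(k)}$. It depends on the columns of $M_j$
only modulo $x_j$. Let $\EE_j\subset\OO_C^{\oplus3}$ be the bundle of linear
forms vanishing at $x_j$. By Proposition \ref{fibre}, $gT^k$ defines a non-zero
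section of
$$
\mathcal F=\OO(a_1-k,a_2-k)\otimes\Sym^{\nu_1}(\EE_1\oplus\EE_1)
\otimes\Sym^{\nu_2}(\EE_2\oplus\EE_2)
$$
on the elliptic curve $C$.

The bundle $\EE_j$ has rank $2$ and degree $-3$, and it is semistable. In fact,
the dual of a line subbundle of degree $\ge-1$ would be globally generated of
degree $\le1$, hence trivial, and this would give a linear form vanishing on the
plane cubic $D_j$. On an elliptic curve semistable bundles are strongly
semistable \cite{MR}, so their tensor products are semistable in every
characteristic \cite{RR}. The bundle $\mathcal F$ is a quotient of such a tensor
product and has the same slope. So it is semistable, and since it has a non-zero
section,
$$
3(a_1+a_2-2k)-\tfrac32\nu\ge0.
$$
Substituting the values of $a_1+a_2$ and $k$ we obtain the assertion.
\end{proof}

Let $K$ be algebraically closed of characteristic $p>0$. A Frobenius splitting
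is an additive map $\varphi$ with $\varphi(a^pb)=a\varphi(b)$ and
$\varphi(1)=1$. Following \cite{DMN}, a prime ideal $P$ is \emph{symbolic
$F$-split} if some splitting of the ambient ring satisfies
$\varphi(P^{(kp+1)})\subset P^{(k+1)}$ for all $k\ge0$. The ideals $I_t$ have
this property \cite{DMN}.

\begin{theorem}
For every $p$, the ideal $B_3$ is not symbolic $F$-split. Neither is $I_w$ if
$w^*$ is a consecutive pattern of $w$.
\end{theorem}

\begin{proof}
The property is preserved by localization and by adjoining variables. In the
situation of Lemma \ref{smooth}(b) it passes from $P'$ to $P$: compose $\varphi$
with the projection to degree $0$. These are the only operations that lead from
$I_w$ to $I=B_3$, so it is enough to consider $I$.

Suppose that $\varphi$ exists. Then $\varphi=\Tr(f\cdot{-})$ for some $f\in R$,
where $\Tr$ generates the module of $p^{-1}$-linear maps. By Fedder's lemma
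\cite[Lemma 1.6]{Fe}, ideals $\mathfrak a,\mathfrak b$ satisfy
$\varphi(\mathfrak a)\subset\mathfrak b$ if and only if $f\mathfrak
a\subset\mathfrak b^{[p]}$. Hence $f\notin\mm^{[p]}$, where $\mm$ is generated
by the variables, and
$$
fI^{(kp+1)}\subset(I^{(k+1)})^{[p]}\qquad\text{for all }k.
$$
We claim that $\ord_I(f)\ge32(p-1)$. Let $z_1,\dots,z_{32}$ be a regular system
of parameters of $R_I$, and let $z^\alpha$ be a monomial in the initial form of
$f$. Write $\alpha_i=pk_i+\rho_i$ with $0\le\rho_i<p$, and set $k=\sum k_i$ and
$\beta_i=p-1-\rho_i$. Then $z^{\alpha+\beta}$ does not lie in
$(z_1^p,\dots,z_{32}^p)^{k+1}$, and so neither does $fz^\beta$. Therefore
$|\beta|\le kp$. Since $|\beta|=32(p-1)-|\alpha|+kp$, the claim follows.

Replace $f$ by one of its homogeneous components outside $\mm^{[p]}$. Its order
along $I$ is still at least $32(p-1)$, and $\deg f\le48(p-1)$. The ideal
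$J^{[p]}$ is $J$-primary by the flatness of Frobenius, so it contains
$J^{(28(p-1)+1)}$. As $J^{[p]}\subset\mm^{[p]}$, we get $\ord_J(f)\le28(p-1)$.
Now Proposition \ref{ineq} gives $128(p-1)\le124(p-1)$, a contradiction.
\end{proof}

Our results do not classify the permutations with a Noetherian symbolic Rees
algebra. In particular they say nothing about the cogenerated ideals themselves:
their permutations avoid the pattern $2143$, whereas $w^*$ contains it.

\begin{questions}
\begin{itemize}
\item[(a)] What is the smallest $n$ for which $\Rees(I_w)$ fails to be finitely
generated for some $w\in S_n$?
\item[(b)] Does Proposition \ref{pattern} hold for patterns that are not
consecutive?
\item[(c)] Is finite generation of $\Rees(I_w)$ independent of the
characteristic? In characteristic $p$, is it equivalent to $I_w$ being symbolic
$F$-split?
\end{itemize}
\end{questions}

\end{document}
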